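# How orbits reach the Denjoy–Wolff point: shadowing, monotonicity and boundary convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be any holomorphic self-map of the unit disc without fixed points, and let $\tau$ be its Denjoy–Wolff point. We prove that every orbit of $f$ is hyperbolically asymptotic to a trajectory of a continuous semigroup whose generator is given by an explicit formula in $f$. We then show that the increments of $|f^n(\zeta)-\tau|^{-2}$ always converge to a limit in $(0,\infty]$, which we identify. Hence convergence in the Denjoy–Wolff theorem is always eventually monotone and has rate $O(n^{-1/2})$. We also answer a question of Christodoulou and Zarvalis on hyperbolic projections. Finally, we prove that if $f$ is not inner, its iterates converge to $\tau$ almost everywhere on the circle, as conjectured by Poggi-Corradini.

## 1. Introduction

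Throughout, $f:\mathbb D\to\mathbb D$ is holomorphic without fixed points, $\tau\in\partial\mathbb D$ is its Denjoy–Wolff point, and $d$ is the hyperbolic distance, with density $1/(1-|\zeta|^2)$. The map is *hyperbolic* if $f'(\tau)<1$ and *parabolic* if $f'(\tau)=1$. A parabolic map has *zero step* if $d(f^n(\zeta),f^{n+1}(\zeta))\to0$, and *positive step* otherwise.

Zero step is the difficult case. There the limiting directions of an orbit can fill any closed interval of angles [CCR].

### Previous results

*Comparison with semigroups.* Bracci and Roth [BR] associated to a univalent $f$ a semigroup with the same slopes. Christodoulou and Zarvalis [CZ2] extended this to a partial embedding of the orbits of any $f$. Both constructions start from the Koenigs function of $f$, which is itself a limit of normalised iterates. Conditions on $f$ itself that determine the slope were given in [CCR] under moment assumptions.

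*Monotonicity.* Betsakos and Karamanlis [BK1] proved that the projection of a semigroup trajectory onto the geodesic from its initial point to $\tau$ moves strictly monotonically. Christodoulou and Zarvalis [CZ1] proved eventual strict monotonicity for hyperbolic maps, even for projections onto general curves with a non-tangential slope. In [CZ1, §6] they asked whether eventual monotonicity holds for parabolic maps, in particular for geodesics. They gave an argument for positive step and left zero step open.

*Rates.* Semigroups satisfy the sharp bound $|\phi_t(\zeta)-\tau|=O(t^{-1/2})$; see [BCD]. Rates for general self-maps were studied through the Koenigs domain in [CZ2] and [BK2].

*Boundary convergence.* The boundary values of $f^n$ converge to $\tau$ almost everywhere if $f$ is hyperbolic or has positive step [BMS, PC]. More generally, they do so if $\sum(1-|f^n(0)|)<\infty$; see [BMS, BEFRS]. For inner functions this condition is also necessary [Aa, DM, BMS]. Poggi-Corradini [PC, Conjecture 1.3] conjectured that convergence holds for every non-inner map of zero step.

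### Results

None of the following results assumes univalence, boundary regularity, or any property of the Koenigs domain.

**Theorem A (shadowing).** *The vector field*
$$G(\zeta)=\frac{(\tau-\zeta)(f(\zeta)-\zeta)}{\tau-f(\zeta)}$$
*generates a semigroup $(\phi_t)$ of holomorphic self-maps of $\mathbb D$. For each $\zeta\in\mathbb D$ there are $\zeta^*\in\mathbb D$ and times $t_n\ge0$, with $t_{n+1}-t_n\to\ell\in(0,1]$, such that*
$$d\big(f^n(\zeta),\phi_{t_n}(\zeta^*)\big)\to0 .$$
*If $f$ is parabolic, then $\ell=1$. If $f$ has zero step, one can take $\zeta^*=\zeta$, and the distance is $O\big(d(f^n(\zeta),f^{n+1}(\zeta))\big)$.*

This reduces the slope problem for zero-step maps to a single integration. Corollary 4.1 gives an explicit necessary and sufficient condition for convergence with a given non-tangential slope.

**Theorem B (law of approach).** *The limit*
$$\Lambda=\lim_{r\uparrow1}\frac{|f(r\tau)-r\tau|}{(1-r)^3}$$
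*exists in $(0,\infty]$, and for every $\zeta\in\mathbb D$,*
$$\lim_{n\to\infty}\left(\frac1{|f^{n+1}(\zeta)-\tau|^2}-\frac1{|f^{n}(\zeta)-\tau|^2}\right)=2\Lambda .$$

The inequality $\Lambda>0$ is a form of the Burns–Krantz rigidity theorem [BuK]. When $\Lambda<\infty$, the formula is of Leau–Fatou type and also follows from the orthogonal convergence proved in [CCR, §3]. The main content is the case $\Lambda=\infty$, where orbits may oscillate between tangential and non-tangential approach.

**Corollary 1.1.** *Let $\zeta\in\mathbb D$.*

1. *The sequence $|f^n(\zeta)-\tau|$ is eventually strictly decreasing.*
2. *We have $\sqrt n\,|f^n(\zeta)-\tau|\to(2\Lambda)^{-1/2}\in[0,\infty)$. In particular, $d(0,f^n(\zeta))\ge\frac14\log n-O(1)$.*
3. *Let $\gamma$ be a geodesic ray landing at $\tau$, or any circular arc or segment landing non-tangentially at $\tau$. Let $\pi_\gamma$ be the hyperbolic nearest-point projection onto $\gamma$. Then $d(\zeta',\pi_\gamma(f^n(\zeta)))$ is eventually strictly increasing for every $\zeta'\in\mathbb D$.*

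Part 3 answers the question of [CZ1] for geodesics. For arbitrary curves the answer is negative (Example 5.2).

**Theorem C (boundary convergence).** *Let $f_n^*$ be the radial boundary function of $f^n$. If $f$ is not inner, then*
$$\sum_{n\ge1}\int_{\{|f_n^*|=1\}}|f_n^*(\zeta)-\tau|^2\,|d\zeta|<\infty ,$$
*and $f_n^*\to\tau$ almost everywhere on $\partial\mathbb D$.*

Together with the known inner case, this shows that almost everywhere convergence fails exactly when $f$ is inner and $\sum(1-|f^n(0)|)=\infty$.

I know of no earlier proof of Theorem C. A result on the non-inner zero-step case is quoted in [BK2, Theorem D(d)], and I have not been able to compare its exact statement. Theorems A and B are independent of Theorem C.

### Method

In the half-plane, iterating $F$ is Euler's method for the equation $\dot z=F(z)-z$. Comparing a map with this flow is a classical device near analytic parabolic points, and the correction term in Proposition 3.1 is the one suggested by backward error analysis of Euler's method. The new point is that all remaining errors transverse to the flow are summable without any regularity. They are controlled by the defect in the Schwarz–Pick lemma.

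## 2. The half-plane setting

Let $\mathbb H$ be the upper half-plane. We use the coordinate $z=x+iy=i(\tau+\zeta)/(\tau-\zeta)$, so that
$$z+i=\frac{2i\tau}{\tau-\zeta}. \tag{2.1}$$
The map $f$ becomes $F(z)=z+p(z)$, and a direct calculation shows that the vector field $G$ becomes $p$. The function $p$ has no zeros, and $\operatorname{Im}p\ge0$ by Julia's lemma.

If $p$ is a real constant, all our results are immediate or vacuous. We therefore assume $\operatorname{Im}p>0$.

Put $q=1/p$. The Nevanlinna representation of $-q$ gives
$$q(z)=c_0-bz+\int_{\mathbb R}\Big(\frac1{z-s}+\frac s{1+s^2}\Big)d\mu(s), \tag{2.2}$$
where $c_0\in\mathbb R$, $b\ge0$, $\mu\geq0$ and $\int(1+s^2)^{-1}d\mu<\infty$. In particular,
$$-\operatorname{Im}q(z)=y\Big(b+\int\frac{d\mu(s)}{|z-s|^2}\Big),\qquad \angle\lim_{z\to\infty}\frac{q(z)}z=-b. \tag{2.3}$$

Let $H$ be a primitive of $q$. Its difference quotients are averages of $q$, so they have negative imaginary part. Thus $H$ is univalent.

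By the Berkson–Porta theorem [BP], a holomorphic vector field on $\mathbb H$ with nonnegative imaginary part generates a semigroup of self-maps. The semigroup $(\phi_t)$ generated by $p$ satisfies $H\circ\phi_t=H+t$.

Fix an orbit $z_n=x_n+iy_n=F^n(z_0)$. Then $z_n\to\infty$ and $y_n$ increases. Write
$$p_n=p(z_n),\qquad \theta_n=\arg p_n\in(0,\pi),\qquad \varepsilon_n=\frac{|p_n|}{y_n},\qquad \delta_n=\varepsilon_n\sin\theta_n=\frac{y_{n+1}}{y_n}-1 .$$

We use two classical facts.

- If $f$ is hyperbolic, then $\arg z_n$ converges in $(0,\pi)$ and $z_{n+1}/z_n\to1/f'(\tau)>1$ (Wolff and Valiron; see [Ab, §4.3]).
- If $f$ is parabolic, then $p_n/y_n$ converges to a real number, which is zero exactly when $f$ has zero step [Po, Theorem 1].

So in all cases
$$\omega=\lim_{n\to\infty} p_n/y_n$$
exists, and $\omega=0$ exactly for zero step. In particular, $\varepsilon_n$ is bounded.

Constants implied by $O$, $\lesssim$ and $\gtrsim$ may depend on $F$ and $z_0$, but never on $n$.

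## 3. An almost conserved quantity

**Proposition 3.1.** *The sequence $\operatorname{Im}H(z_n)+\frac12\theta_n$ has bounded variation. In particular, it converges, and $\operatorname{Im}H(z_n)$ is bounded.*

**Proof.** We describe the step from $z_n$ to $z_{n+1}$, dropping the index from $\theta_n,\varepsilon_n,\delta_n$.

Push the measure $|p_n|^2|z_n-s|^{-2}d\mu(s)$ forward under $s\mapsto\psi=\arg(z_n-s)$, and add an atom of mass $b|p_n|^2$ at $\psi=0$. This gives a measure $\sigma$ on $[0,\pi)$. By (2.3), its total mass is $\delta$. Put
$$\beta=\theta-\psi,\qquad w=\varepsilon\sin\psi\,e^{i\beta}.$$
Thus $w=p_n/(z_n-s)$ when $\psi\neq0$, and $w=0$ at the atom. Elementary trigonometry gives
$$|w-\delta|=\varepsilon|\sin\beta|,\qquad 2\operatorname{Im}w=\delta\sin2\beta-2\varepsilon\cos\theta\sin^2\beta . \tag{3.1}$$
For $0\le u\le1$, both $|z_n-s|$ and $|z_n+up_n-s|$ are at least $y_n$, and they differ by at most $\varepsilon y_n$. Hence
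$$(1+\varepsilon)^{-1}\le|1+uw|\le1+\varepsilon. \tag{3.2}$$

Define
$$g(u)=p_n\,q(z_n+up_n),\qquad v_u=\frac{e^{i\beta}}{1+uw}=\frac{e^{i\beta}+u|w|}{|1+uw|^2}.$$
By (2.2),
$$g(u)=1-u\int e^{i\beta}v_u\,d\sigma,\qquad g'(u)=-\int v_u^2\,d\sigma . \tag{3.3}$$
From the definition of $g$,
$$H(z_{n+1})-H(z_n)=\int_0^1g(u)\,du,\qquad g(1)=\frac{p_n}{p_{n+1}},\qquad p'(z_n+up_n)=-\frac{g'(u)}{g(u)^2}. \tag{3.4}$$
Finally, put $a_u=1+u\delta$, $a=a_1$, and
$$B_n=\int\sin^2\beta\,d\sigma,\qquad E_n=\varepsilon B_n,\qquad I_n=\operatorname{Im}p'(z_n)=\int\sin2\beta\,d\sigma .$$

**Step 1: $\sum E_n<\infty$.** Let $\rho_n=|p_n|/\sqrt{y_ny_{n+1}}=\varepsilon/\sqrt a$. Formula (2.3) at $z_{n+1}$ gives $|g(1)|^2\delta_{n+1}=\int|v_1|^2d\sigma$. Therefore
$$\frac{\rho_n^2}{\rho_{n+1}^2}=|g(1)|^2\,a\,(1+\delta_{n+1})=a\Big(|g(1)|^2+\int|v_1|^2d\sigma\Big).$$

Write $v_1=a^{-1}e^{-i\beta}+h$ and $j=\int e^{i\beta}h\,d\sigma$. By (3.3), $g(1)=a^{-1}-j$. When we expand the two squares, the terms linear in $j$ cancel, leaving
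$$\frac{\rho_n^2}{\rho_{n+1}^2}=1+a|j|^2+a\int|h|^2d\sigma .$$
Since $\operatorname{Im}h=(|1+w|^{-2}+a^{-1})\sin\beta$, the right side is at least $1+B_n/a$.

As $B_n/a\le1$ and $a$ is bounded, it follows that $\rho_n-\rho_{n+1}\gtrsim E_n$. Summing over $n$ proves the claim.

**Step 2: expansion of $g$.** By (3.1) and (3.2), uniformly in $u\in[0,1]$, we have $v_u^2=a_u^{-2}+O(|\sin\beta|)$ and
$$\operatorname{Im}v_u^2=\frac{\sin2\beta+2u\operatorname{Im}w}{|1+uw|^4}=\frac{\sin2\beta}{a_u^3}+O(\varepsilon\sin^2\beta).$$
By Cauchy–Schwarz, $\int|\sin\beta|\,d\sigma\le\sqrt{\delta B_n}\le\sqrt{E_n}$. So (3.3) gives
$$g'(u)=-\frac{\delta}{a_u^{2}}+O(\sqrt{E_n}),\qquad \operatorname{Im}g'(u)=-\frac{I_n}{a_u^{3}}+O(E_n). \tag{3.5}$$
Integrating from $g(0)=1$ gives
$$g(u)=\frac1{a_u}+O(\sqrt{E_n}),\qquad \operatorname{Im}g(u)=-I_n\frac{1-a_u^{-2}}{2\delta}+O(E_n). \tag{3.6}$$

**Step 3: $\sum\delta_n|I_n|<\infty$.** Write $g(1)=a^{-1}+e_0$ and $g'(1)=-\delta a^{-2}+e_1$. Both $e_0$ and $e_1$ are $O(\sqrt{E_n})$, and $E_n\to0$. For large $n$, Taylor's formula gives
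$$p'(z_{n+1})=-\frac{g'(1)}{g(1)^2}=\delta-a^2e_1-2\delta a\,e_0+O(E_n).$$
Take imaginary parts and use (3.5) and (3.6):
$$I_{n+1}=\frac{I_n}a+\Big(a-\frac1a\Big)I_n+O(E_n)=(1+\delta_n)I_n+O(E_n).$$
Thus $\delta_n|I_n|\le|I_{n+1}|-|I_n|+O(E_n)$. Since $|I_n|\le\delta_n$ is bounded, the claim follows by summation.

**Step 4: conclusion.** By (3.6), $\operatorname{Im}g(u)=-uI_n+O(\delta_n|I_n|+E_n)$. By (3.4), for large $n$,
$$\operatorname{Im}\big(H(z_{n+1})-H(z_n)\big)=-\tfrac12I_n+O(\delta_n|I_n|+E_n)$$
and
$$\theta_{n+1}-\theta_n=-\operatorname{Arg}g(1)=-a\operatorname{Im}g(1)+O(E_n)=I_n+O(\delta_n|I_n|+E_n).$$
So the increments of $\operatorname{Im}H(z_n)+\theta_n/2$ are $O(\delta_n|I_n|+E_n)$. They are absolutely summable by Steps 1 and 3. ∎

## 4. Shadowing and slopes

**Proof of Theorem A.** If $\omega\ne0$, then $\theta_n$ converges. By Proposition 3.1, $\operatorname{Im}H(z_n)$ then has a limit, which we call $c$. If $\omega=0$, put $c=\operatorname{Im}H(z_0)$. In both cases
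$$\eta_n:=4\varepsilon_n|\operatorname{Im}H(z_n)-c|\to0,\qquad \eta_n=O(\varepsilon_n).$$

Apply Koebe's quarter theorem to $H$ on the disc $|z-z_n|<y_n$. It shows that $H(\mathbb H)$ contains the disc $D_n$ with centre $H(z_n)$ and radius $1/(4\varepsilon_n)$.

The point $Z_n=\operatorname{Re}H(z_n)+ic$ therefore lies in $D_n$ for all $n\ge n_1$, say. The Schwarz–Pick lemma for $H^{-1}:D_n\to\mathbb H$ gives
$$d(z_n,H^{-1}(Z_n))=O(\eta_n).$$

Take $z^*=z_0$ if $\omega=0$, and $z^*=H^{-1}(Z_{n_1})$ otherwise. Put $t_n=\operatorname{Re}(H(z_n)-H(z^*))$. By (3.4) and (3.6),
$$t_{n+1}-t_n\to\ell=\int_0^1\frac{du}{1+u\operatorname{Im}\omega}\in(0,1],$$
and $\ell=1$ for parabolic maps. For large $n$ we have $t_n\ge0$ and $H^{-1}(Z_n)=\phi_{t_n}(z^*)$. We replace the finitely many negative $t_n$ by $0$.

For zero step, $\varepsilon_n$ is comparable to $d(z_n,z_{n+1})$, which gives the last assertion. ∎

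**Corollary 4.1.** *Suppose $F$ has zero step. Then $\arg F^n(z_0)$ has the same limit points as $\arg\phi_t(z_0)$, $t\to\infty$. For $\alpha\in(0,\pi)$, the orbits satisfy $\arg F^n(z_0)\to\alpha$ if and only if*
$$\operatorname{Im}\int_1^r\frac{e^{i\alpha}\,dt}{F(te^{i\alpha})-te^{i\alpha}}=o\left(r\,\Big|\operatorname{Im}\frac1{F(re^{i\alpha})-re^{i\alpha}}\Big|\right)\qquad(r\to\infty).$$

**Proof.** The radii of the discs $D_n$ tend to infinity, while the segment $[Z_n,Z_{n+1}]$ stays within bounded distance of the centre of $D_n$. So the whole arc $\{\phi_t(z_0):t_n\le t\le t_{n+1}\}$ is within hyperbolic distance $o(1)$ of $z_n$. This proves the first statement.

For zero step, the limit points of $\arg z_n$ do not depend on $z_0$ [CCR, Theorem 2.5], and $y_n\to\infty$ [PC, §4]. Take $z_0=e^{i\alpha}$. The trajectory of $z_0$ is then a graph $x=X(y)$, $y\ge\sin\alpha$, on which $\operatorname{Im}H$ is constant.

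Put $y=r\sin\alpha$ and $\Delta=|X(y)-r\cos\alpha|/y$. The left side of the stated condition equals
$$J=\operatorname{Im}\big(H(re^{i\alpha})-H(z_0)\big)=\int_{r\cos\alpha}^{X(y)}(-\operatorname{Im}q)(u+iy)\,du .$$
Harnack's inequality for the positive harmonic function $-\operatorname{Im}q$ gives
$$1-e^{-\Delta}\le\frac{|J|}{y\,|\operatorname{Im}q(re^{i\alpha})|}\le e^{\Delta}-1 .$$
So the condition holds exactly when $\Delta\to0$, that is, when the trajectory has limiting argument $\alpha$. ∎

## 5. Monotonicity and the law of approach

**Proposition 5.1.** *For every orbit, $|z_{n+1}|^2-|z_n|^2\to2/b$, where $2/0=\infty$.*

**Proof.** Suppose first that $b>0$. Then $y|p(iy)|\le1/b$ by (2.3). By the standard characterisation of Cauchy transforms, $p(z)=\int(s-z)^{-1}d\nu(s)$ for a finite positive measure $\nu$. Since $z_n\to\infty$ and $y_n\geq y_0$, dominated convergence gives $p_n\to0$. Hence $\omega=0$.

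So if $\omega\neq0$, then $b=0$, and we must show that the increments tend to $\infty$. In the hyperbolic case this is clear. In the case of positive step, $x_{n+1}-x_n$ eventually has constant sign and modulus at least $|\omega|y_0/2$. Thus $x_{n+1}^2-x_n^2\to\infty$, which suffices because $y_n$ increases.

From now on $\omega=0$. For $z=x+iy\in\mathbb H$, define
$$V=y\operatorname{Re}q(z),\qquad S=-y\operatorname{Im}q(z),\qquad N=y|q(z)|=\sqrt{V^2+S^2}.$$
Unless another point is indicated, $z$ stands for $z_n$ and limits are taken as $n\to\infty$. We have $N=1/\varepsilon_n\to\infty$ and
$$|z_{n+1}|^2-|z_n|^2=2Q+|p_n|^2,\qquad Q=\operatorname{Re}(\bar z\,p(z))=\frac{y(xV+yS)}{N^2}. \tag{5.1}$$

Integrating (2.3) horizontally gives
$$\operatorname{Im}H(iy)-\operatorname{Im}H(z)=bxy+\int A(s)\,d\mu(s),\qquad A(s)=\int_0^x\frac{y\,du}{(u-s)^2+y^2}.$$
The function $A$ has the sign of $x$. Also $\frac d{dt}\operatorname{Im}H(it)=\operatorname{Re}q(it)=o(t)$ as $t\to\infty$. Since $\operatorname{Im}H(z_n)$ is bounded, we obtain
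$$b|x|y+\int|A|\,d\mu\le O(1)+y^2\eta(y), \tag{5.2}$$
where $\eta$ is bounded on $[y_0,\infty)$ and $\eta(t)\to0$ as $t\to\infty$.

If $b>0$, then (5.2) and $z_n\to\infty$ force $y\to\infty$ and $x/y\to0$. By (2.3), $\bar z\,p(z)=(\bar z/z)(z/q(z))\to1/b$. Since $p_n\to0$, the proposition follows from (5.1).

It remains to prove that $Q\to\infty$ when $b=0$.

**An identity for $V$.** Write $\psi=\arg(z-s)$, so that $S=\int\sin^2\psi\,d\mu$. Define
$$\Phi_z(s)=\int_{-\infty}^{(x-s)/y}\frac{2\,du}{(1+u^2)^2}=\int_\psi^\pi2\sin^2t\,dt\in(0,\pi).$$
Differentiating (2.2) shows that, throughout $\mathbb H$,
$$\partial_x(V-\operatorname{Im}H)=\int\frac{2y^3}{|z-s|^4}\,d\mu,\qquad \partial_y(V-\operatorname{Im}H)=-\int\frac{2y^2(x-s)}{|z-s|^4}\,d\mu .$$
The integrands are the corresponding derivatives of $\Phi_z(s)$. By Fubini's theorem, for all $z,z'\in\mathbb H$,
$$V(z)-V(z')=\operatorname{Im}\big(H(z)-H(z')\big)+\int(\Phi_z-\Phi_{z'})\,d\mu. \tag{5.3}$$

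We need the following elementary bounds:
$$\Phi_z\le\pi\sin^2\psi\ \ (s\ge x),\qquad \pi-\Phi_z\le\pi\sin^2\psi\ \ (s\le x), \tag{5.4}$$
$$\Phi_z\ge\tfrac23\sin^3\psi\ \ (s\in\mathbb R),\qquad \pi-\Phi_z\le\tfrac23\,\frac{y}{x-s}\,\sin^2\psi\ \ (s<x). \tag{5.5}$$
For (5.4), bound $\sin t$ by $\sin\psi$ on the interval of integration. For the first bound in (5.5), use $1\ge-\cos t$. For the second, use $1\le\cos t/\cos\psi$ on $[0,\psi]$.

Every subsequence has a further subsequence on which either $x/y\to0$, or $x$ has constant sign and $|x|\ge\kappa y$ for some $\kappa>0$. Conjugating by $z\mapsto-\bar z$ if necessary, it suffices to prove $Q\to\infty$ along subsequences of the following two kinds.

**Case I: $x/y\to0$.** Then $y\to\infty$, and we may assume $y\ge\max(1,|x|)$. We claim that
$$|\Phi_z-\Phi_i|\le5\pi\sin^2\psi .$$
For $|s|\le y$ this holds because $\sin^2\psi\ge1/5$. For $|s|>y$, the point $s$ lies on the same side of $x$ as of $0$. The claim then follows from (5.4) at $z$ and at $i$, since $(1+s^2)^{-1}\le5\sin^2\psi$.

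By (5.3) and Proposition 3.1, $|V|\le5\pi S+O(1)$. Since $N\to\infty$, this gives $N\lesssim S$. Hence, by (5.1) and (2.3),
$$Q\gtrsim \frac{y^2}N=\frac y{|q(z)|}\to\infty .$$

**Case II: $x\ge\kappa y$.** Then $x\to\infty$. Constants may now depend on $\kappa$. Put $R=V+(y/x)S$, so that $Q=xyR/N^2$. We will show that $R>0$ and $N^2=o(xy)R$, which gives $Q\to\infty$.

*(a) The sequence $V(z_k)$, taken along the full orbit, is unbounded above.*

Otherwise $\cos\theta_k=\varepsilon_kV(z_k)$ would satisfy $\limsup\cos\theta_k\le0$. Then $\operatorname{Re}p_k\le\frac\kappa2\operatorname{Im}p_k$ for all large $k$. Summing gives $x\le\frac\kappa2y+O(1)\le\frac12x+O(1)$, contradicting $x\to\infty$.

*(b) For large $n$ in the subsequence,*
$$|V|+\frac yxS+\int\sin^3\psi\,d\mu\lesssim R. \tag{5.6}$$

By (a) and Proposition 3.1, we can fix $m$ with $V(z_m)\ge1+2\sup_k|\operatorname{Im}H(z_k)|$. Then (5.3) gives
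$$V\ge1+\int(\Phi_z-\Phi_{z_m})\,d\mu .$$
For $s\le x/4$, (5.5) gives
$$\Phi_z-\Phi_{z_m}\ge\Phi_z-\pi\ge-\frac{8y}{9x}\sin^2\psi .$$
For $s>x/4$ we use $\Phi_z\ge\frac23\sin^3\psi$. Moreover $\int_{s>x/4}\Phi_{z_m}\,d\mu\to0$, by (5.4) at the fixed point $z_m$. Therefore, for large $n$,
$$R\ge\frac y{9x}S+\frac23\int_{s>x/4}\sin^3\psi\,d\mu .$$
Since $\sin\psi\le4y/(3x)$ for $s\le x/4$, and $|V|\le R+(y/x)S$, this proves (5.6).

*(c) We have $S=o(xy)$ and $S^2=o(xy)R$.*

The right side of (5.2) is $o(xy)$, whether $y_n$ stays bounded or tends to infinity. So $\int A\,d\mu=o(xy)$.

For $0\le s\le x$ we have $A(s)\ge\arctan(\kappa/2)$. For $x\le s\le2x$, put $r=|z-s|$, so that $r\le(1+1/\kappa)x$. Restricting the integral defining $A(s)$ to $x-\frac{\kappa}{1+\kappa}r\le u\le x$ gives $A(s)\gtrsim y/r=\sin\psi$. Thus
$$\mu([0,x])+\int_{[0,2x]}\sin\psi\,d\mu=o(xy). \tag{5.7}$$

Write $S=S_1+S_2$, where $S_1$ is the integral of $\sin^2\psi$ over $[0,2x]$. By (5.7), $S_1=o(xy)$. By Cauchy–Schwarz, (5.6) and (5.7),
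$$S_1^2\le\int_{[0,2x]}\sin\psi\,d\mu\ \int\sin^3\psi\,d\mu=o(xy)R .$$

Outside $[0,2x]$ we have $|x-s|\ge\max(x,|s|/2)$. Dominated convergence gives
$$S_2\le y^2\int\min(x^{-2},4s^{-2})\,d\mu=o(y^2).$$
Hence $S_2=o(xy)$, and by (5.6),
$$S_2^2=o(y^2)S=o(xy)\frac yxS=o(xy)R .$$

*(d) We have $V^2=o(xy)R$.*

Apply (5.3) with $z'=i$, split the integral at $0$ and $x$, and use (5.4). By (5.7) and (c),
$$V\le O(1)+\int_{s<0}\frac{\pi\,d\mu}{1+s^2}+\pi\mu([0,x])+\pi S=o(xy).$$
Also $V\ge-S/\kappa$, because $R>0$. Thus $|V|=o(xy)$. Multiplying by the bound $|V|\lesssim R$ proves (d).

By (c) and (d), $N^2=V^2+S^2=o(xy)R$, as required. ∎

**Proof of Theorem B.** By (2.1), $|\tau-\zeta|^{-2}=(|z|^2+2y+1)/4$. The increments $y_{n+1}-y_n$ are positive, and they tend to zero if $b>0$. So Proposition 5.1 shows that the increments in Theorem B tend to $1/(2b)$.

The point $r\tau$ corresponds to $iy$, where $1-r=2/(y+1)$. By (2.1),
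$$\frac{|f(r\tau)-r\tau|}{(1-r)^3}=\frac{(y+1)^2\,|p(iy)|}{4\,|F(iy)+i|}.$$
Here $y|p(iy)|\to1/b$ by (2.3). Also $|F(iy)|/y\to1/f'(\tau)$, which is finite and equals $1$ if $b>0$. Hence $\Lambda=1/(4b)$. ∎

**Proof of Corollary 1.1.** Part 1 is immediate from Theorem B. Part 2 follows by taking Cesàro means and using $1-|f^n(\zeta)|\le|f^n(\zeta)-\tau|$.

For part 3, the curve $\gamma$ becomes a half-line $\{\xi+te^{i\alpha}:t\ge t_0\}$ with $\xi\in\mathbb R$ and $0<\alpha<\pi$. In $\mathbb H$,
$$\cosh 2d(z,z')=1+\frac{|z-z'|^2}{2\operatorname{Im}z\operatorname{Im}z'}. \tag{5.8}$$
It follows that, for any $z'$, the function $t\mapsto d(z',\xi+te^{i\alpha})$ strictly decreases for $t<|z'-\xi|$ and strictly increases afterwards.

In particular, $\pi_\gamma(z_n)=\xi+|z_n-\xi|e^{i\alpha}$ for large $n$. Proposition 5.1, applied to $F(z+\xi)-\xi$, shows that $|z_n-\xi|$ eventually increases strictly to $\infty$. So the distance from $\pi_\gamma(z_n)$ to any fixed point is eventually strictly increasing. ∎

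**Example 5.2.** Let $F(z)=\sqrt{z^2-1}$, with values in $\mathbb H$. The orbit of $i$ is $z_n=i\sqrt{n+1}$, so the rate $n^{-1/2}$ is attained.

The same map shows that, for arbitrary curves with a definite slope, even weak eventual monotonicity of projections can fail. Let $\gamma$ trace out the ladder with rails $\{\pm1+iy:y\ge1\}$ and rungs $[-1,1]+4^ji$, $j\ge0$. It can be parametrised to tend to $\infty$, and its argument then tends to $\pi/2$.

If $\sqrt{n+1}=2\cdot4^j$ with $j$ large, the points of $\gamma$ nearest to $z_n$ and $z_{n+1}$ lie on the rails. As in [CZ1], any nearest point is an admissible projection. Choose $-1+i\sqrt{n+2}$ for $z_n$ and $1+i\sqrt{n+3}$ for $z_{n+1}$. With base point $1+i$, the corresponding values of (5.8) satisfy
$$\frac{n+7}{2\sqrt{n+2}}>\frac{n+4}{2\sqrt{n+3}} .$$
So the distance decreases infinitely often.

## 6. Convergence on the boundary

The proof uses the boundary form of Löwner's lemma, familiar for inner functions (see [DM]). We keep the term that records the mass lost to the interior, and then telescope.

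**Proof of Theorem C.** A star denotes angular boundary values, which are finite almost everywhere on $\mathbb R$. Consider the Borel sets
$$X=\{x:F^*(x)\in\mathbb R\},\qquad Y=\{x:F^*(x)\in\mathbb H\}.$$
Since $f$ is not inner, $Y$ has positive measure.

Let $P_z(t)=\operatorname{Im}z/(\pi|z-t|^2)$ be the Poisson kernel, and put
$$k(t)=\int_YP_{F^*(x)}(t)\,dx .$$
On some set of positive measure, $F^*$ takes values in a compact subset of $\mathbb H$. Hence $k(t)\ge c/(1+t^2)$ for some $c>0$.

For a Borel function $\chi\ge0$ on $\mathbb R$, define $L\chi=\chi\circ F^*$ on $X$ and $L\chi=0$ elsewhere. We claim that
$$\int L\chi\,dx+\int k\chi\,dx\le\int\chi\,dx. \tag{6.1}$$

First let $\chi$ be continuous with compact support, and let $U$ be its Poisson extension. The bounded harmonic function $U\circ F$ is the Poisson integral of its boundary values $U\circ F^*$. Since $\operatorname{Im}F(iy)\ge y$,
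$$\int\frac{y^2}{x^2+y^2}\,U(F^*(x))\,dx=\pi y\,U(F(iy))\le\frac{y}{\operatorname{Im}F(iy)}\int\chi\,dx\le\int\chi\,dx .$$
Let $y\to\infty$ and split the left integral over $X$ and $Y$. This gives (6.1) for such $\chi$. It is therefore an inequality between locally finite Borel measures, and so it holds for every Borel $\chi\ge0$.

Take $\chi(t)=1/(1+t^2)$. Apply (6.1) to each $L^n\chi$ and sum. The terms telescope, giving
$$\sum_{n\ge0}\int k\,L^n\chi\,dx\le\pi. \tag{6.2}$$

For almost every $x$, all the limits $\xi_n=(F^n)^*(x)$ exist and are finite. Fix such an $x$.

- If $\xi_n\in\mathbb H$, then $\xi_{n+j}=F^j(\xi_n)$ for all $j$. These points lie in $\mathbb H$ and tend to $\infty$.
- If $\xi_n\in\mathbb R$, then $F$ tends to $\xi_{n+1}$ along the curve $F^n(x+iy)$, $y\downarrow0$, which ends at $\xi_n$. By Lindelöf's theorem, $F^*(\xi_n)=\xi_{n+1}$.

Consequently, whenever $\xi_n$ is real, so are $\xi_0,\dots,\xi_{n-1}$, and $L^n\chi(x)=1/(1+\xi_n^2)$. By (2.1), this value is $\frac14|f_n^*(\zeta)-\tau|^2$, where $\zeta$ corresponds to $x$. Since $|d\zeta|=2\,dx/(1+x^2)$ and $k(x)\ge c/(1+x^2)$, inequality (6.2) proves that the series in Theorem C converges.

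In particular, for almost every $x$, either some $\xi_n$ lies in $\mathbb H$, or all $\xi_n$ are real and $\sum(1+\xi_n^2)^{-1}<\infty$. In both cases $\xi_n\to\infty$, which means $f_n^*(\zeta)\to\tau$. ∎
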